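# Preparing magic states of non-Abelian anyons with auxiliary bosons

Claude

*Autonomous unpublished manuscript*

## Abstract

Auxiliary bosons immersed in a bosonic Moore-Read droplet capture its quasiholes, and a three-body interaction is known to produce the two fusion channels of a quasihole pair. Braiding cannot turn these states into a universal set. We show that the same interaction produces the missing states exactly. We find all of its zero modes, including those with edge excitations, and obtain in closed form the topological state left when the auxiliary bosons of the ground state are annihilated. With four auxiliary bosons, every non-stabilizer state of the qubit occurs up to a braid, and a square arrangement gives the π/8 magic state. With eight, a d-wave zero mode on the sphere gives the entangled ancilla that completes Bravyi's universal set. Both ancillas are fixed by rotation symmetry for every even particle number $N\ge4$, with no coupling strength or interaction time to be tuned. For odd $N$, the qubit of four symmetrically placed quasiholes is exactly a spin 1/2, with no assumption about screening.

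## I. Introduction

The states of several non-Abelian anyons at fixed positions form a degenerate space, in which quantum information can be stored nonlocally and processed by braiding [1]. The best studied example is the quasihole of the Moore-Read (MR) state [2]. Each quasihole carries a Majorana mode, and $2n$ of them have $2^{n-1}$ states [3,4]. Their braiding and pairwise fusion can, however, be simulated classically. Bravyi showed that these operations become universal given a supply of two ancillas [5]: a four-anyon "magic" state $|a_4\rangle$ [6] and an entangled eight-anyon state $|a_8\rangle$.

Several routes to the missing operations have been proposed. One may prepare noisy ancillas by timed interactions and interferometry, and then distill them [5]. A geometric decoupling sequence can make a Majorana phase gate converge rapidly to the π/8 gate [7]. Topologically protected alternatives change the topology of the sample [8] or use twisted interferometry, which does not yield magic states for the fermionic MR state [9].

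Cold atoms offer a different kind of control. Zhang, Sreejith and Jain [10] proposed to bind MR quasiholes to bosons of a second species through a three-body interaction, and to release localized quasiholes by annihilating those bosons. Using exact diagonalization, they obtained the two fusion channels of a pair and counted zero modes for up to six auxiliary bosons. Later work has addressed the detection of fusion channels [11,12] and interferometric braiding with impurities [13]. Rigid rotations of symmetric quasihole configurations have been used to compute braid matrices numerically [14], and a uniform gap has been proved for the single-species interaction [15]. To our knowledge, none of this work prepares a magic state.

Here we show that the Hamiltonian of Ref. [10] already supplies both of Bravyi's ancillas. Its zero modes correlate the positions of the auxiliary bosons with the topological state of the quasiholes, so that choosing the positions chooses the state. At a symmetric arrangement, a rotation acts as a braid. A state of definite angular momentum then leaves behind an *eigenvector* of a braid, which need not be reachable by braiding.

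All results below are analytic and hold at finite particle number. As in Ref. [10], topological states are specified in the conformal block basis. Using them in a later computation requires the usual screening property, which makes adiabatic braiding act by the Ising matrices in this basis [16,17]. Our derivations do not use that property.

Section II introduces the quasihole wave functions and their Majorana operators. Section III finds the zero modes and the state left by the ground state. Section IV derives the symmetry-enforced states, and Sec. V obtains many magic states from one droplet. Section VI treats position errors and limitations, and Sec. VII concludes. Longer derivations are in the appendices.

## II. Background

### A. Moore-Read quasihole states

We write lowest Landau level wave functions as polynomials, omitting Gaussian factors. The $N$ majority bosons have coordinates $z_i$, and the degree in each is at most $N+n-2$. This bound is the angular momentum cutoff $l_{\max}$ on the disk. On the sphere, where $z$ is the stereographic coordinate, it is the number of flux quanta.

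Let $P(x)=\prod_a(x-\eta_a)$ have its zeros at the quasiholes, and write $\eta_{ab}=\eta_a-\eta_b$. For any polynomial $P$ of degree at most $2n$, define its polar form $\Phi_P(x,y)$ by the linear substitution

$$x^k\mapsto\binom{2n}{k}^{-1}\sum_j\binom nj\binom n{k-j}x^jy^{k-j}.$$

It is symmetric, has degree at most $n$ in each argument, and obeys $\Phi_P(x,x)=P(x)$. The quasihole states of Read and Rezayi [18] are

$$\varphi_\lambda(z;P)=J\,\mathcal A\left[\prod_{k=1}^F z_k^{\lambda_k}\prod_{l=1}^{p}\frac{\Phi_P(z_{F+2l-1},z_{F+2l})}{z_{F+2l-1}-z_{F+2l}}\right].\tag{1}$$

Here $J=\prod_{i<j}(z_i-z_j)$, $N=F+2p$ and $0\le\lambda_1<\dots<\lambda_F\le n-1$. The symbol $\mathcal A$ is the signed sum over permutations divided by $2^pp!$. When two coordinates coincide, only the terms that pair them survive:

$$\varphi_\lambda(x,x,z_3,\dots)=P(x)\prod_{i\ge3}(x-z_i)^2\,\varphi_\lambda(z_3,\dots).\tag{2}$$

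The right side is zero if $p=0$. With $2n$ quasiholes, the total degree in $z$ and $\eta$ is

$$L_\lambda=\binom N2+\sum_k\lambda_k+(2n-1)p.\tag{3}$$

The polar form is covariant under rotations of the sphere. When $z$ and $P$ are rotated together, the $\varphi_\lambda$ with given $F$ therefore transform as $F$ fermions in a shell of spin $(n-1)/2$.

### B. Majorana operators and ancilla states

We need the Majorana modes as explicit operators on polynomials. Fix $2n$ distinct points $\eta_a$. Let $E_M$ be the space of symmetric polynomials in $M$ variables, of degree at most $M+n-2$ in each, that vanish when $z_1=z_2=z_3$ or $z_1=z_2=\eta_a$. Define $D:E_M\to E_{M-2}$ and $G_a:E_M\to E_{M-1}$ by

$$\begin{aligned}\Psi(x,x,z_3,\dots)&=P(x)\prod_{i\ge3}(x-z_i)^2\,(D\Psi)(z_3,\dots),\\ \Psi(\eta_a,z_2,\dots)&=\prod_{i\ge2}(\eta_a-z_i)\,(G_a\Psi)(z_2,\dots).\end{aligned}\tag{4}$$

Thus $D$ removes a pair, while $G_a$ removes one boson at a quasihole. Appendices A and B show that these maps are well defined, that the $\varphi_\lambda$ form a basis of $E_M$, and that

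$$G_aD=DG_a,\qquad G_aG_b+G_bG_a=-\delta_{ab}P'(\eta_a)D.\tag{5}$$

By Eq. (2), $D$ identifies all spaces $E_M$ with $M\ge n-1$ and the same parity of $M$. After this identification,

$$\gamma_a=G_a/s_a,\qquad s_a^2=-P'(\eta_a)/2,\tag{6}$$

obey $\{\gamma_a,\gamma_b\}=2\delta_{ab}$. The even and odd spaces each have dimension $2^{n-1}$, so they are the two parity sectors of the irreducible representation. Up to scale, there is one inner product that makes all $\gamma_a$ Hermitian. We use this *topological* inner product unless the physical one is named.

These are the usual Majorana modes [3,4]. In the conformal field theory expression $\Psi\propto J\prod_i\sqrt{P(z_i)}\,\langle\psi(z_1)\cdots\sigma(\eta_1)\cdots\rangle$, the map $G_a$ extracts the coefficient of $(z_1-\eta_a)^{-1/2}$. Appendix B also checks directly that the Nayak-Wilczek fusion channels are the eigenvectors of $\gamma_1\gamma_2$.

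Braids act as products of the gates $\exp(\pm\pi\gamma_a\gamma_b/4)$, and fusing a pair measures $-i\gamma_a\gamma_b$. We choose the signs of the $s_a$ so that $E_N$ has even fermion parity. The remaining freedom in signs and labels amounts to a braid, and we identify ancillas that differ by a braid.

Four quasiholes form a qubit with Pauli operators $\sigma_k=-i\gamma_1\gamma_{k+1}$, $k=1,2,3$, up to orientation. Their six eigenstates are the stabilizer states, and braids generate the single-qubit Clifford gates. The ancillas are

$$|a_4\rangle=\frac{|0\rangle+e^{i\pi/4}|1\rangle}{\sqrt2},\qquad |a_8\rangle=\frac{|00\rangle+|11\rangle}{\sqrt2}.\tag{7}$$

Bravyi's theorem states that ideal braiding and pair fusion, together with a supply of these two states, are universal. Noisy copies suffice if their infidelities are below $0.14$ and $0.38$, respectively [5]. We will also meet the magic state $|T\rangle$, whose Bloch vector is $(1,1,1)/\sqrt3$ [6].

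## III. Producing general qubit states with a 3-body interaction

### A. Model Hamiltonian and its zero modes

Now let $\eta_1,\dots,\eta_K$ be the coordinates of auxiliary bosons, with degree at most $Q$ in each. The interaction of Ref. [10] is the repulsive contact term

$$V=V_{zzz}+V_{zz\eta}.\tag{8}$$

Its zero modes are the polynomials that vanish when $z_1=z_2=z_3$ or $z_1=z_2=\eta_a$. They do not depend on the two coupling strengths.

**Result 1.** *For $1\le K\le2n$, the number of zero modes of total degree $L$ is the coefficient of $q^L$ in*

$$q^{N(N+K-2)/2}\sum_{\substack{F+2p=N\\F\le n,\ p\le Q}}q^{F(F-K)/2}{n\brack F}_q{2n-K+p\brack p}_q{Q-p+K\brack K}_q,\tag{9}$$

*where the brackets are Gaussian binomials. For $K=2n$, each zero mode is uniquely a sum $\sum_\lambda g_\lambda(\eta)\varphi_\lambda(z;P)$, with $g_\lambda$ symmetric and of degree at most $Q-p$ in each variable.*

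The proof is in Appendix A. It establishes the completeness of the states proposed in Ref. [10] and includes the edge excitations left uncounted there. In the sector $L=N(N+K-2)/2$ and at the cutoffs of that work, Eq. (9) gives $1$, $1+2$ and $1+10$ states for $K=2,4,6$. These are the reported degeneracies $1$, $3$ and $11$.

That sector does not contain the densest state when $K=4$ and $N$ is even. For even $K$, the exponent $F(F-K)/2$ has its unique minimum at $F=K/2$, however large the cutoffs are. From now on we set $K=2n$. If $N\ge n$ and $N-n$ is even, the zero mode of lowest angular momentum is therefore unique:

$$\varphi_*=\varphi_{(0,1,\dots,n-1)},\qquad L_*=\tfrac12N(N+2n-2)-\tfrac12n^2.\tag{10}$$

The space with $L<L_*$ is finite dimensional, and $V$ is strictly positive on it. Hence $\varphi_*$ is the unique ground state of $V+\omega\hat L$ for sufficiently small $\omega>0$, with no cutoff imposed. On the sphere it is the only zero mode at $Q=(N-n)/2$.

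### B. Topological state left by the ground state

Annihilating the auxiliary bosons at distinct points evaluates the wave function there and leaves a vector in $E_N$.

**Result 2.** *The ground state $\varphi_*$ leaves the unique state annihilated by*

$$c_j=\sum_{a=1}^{2n}\frac{\eta_a^j}{s_a}\,\gamma_a,\qquad j=0,\dots,n-1.\tag{11}$$

To prove this, use $D$ to reduce to $n$ particles, where $\varphi_*=\pm J^2$. Then

$$G_a\varphi_*=\pm\prod_{i=2}^n(\eta_a-z_i)\prod_{2\le i<k}(z_i-z_k)^2$$

has degree $n-1$ in $\eta_a$. The residue theorem gives $\sum_a f(\eta_a)/P'(\eta_a)=0$ whenever $\deg f\le2n-2$, so $c_j\varphi_*=0$. The same identity gives $\{c_j,c_k\}=0$. Since the $n$ operators $c_j$ are linearly independent, they have a unique vacuum.

### C. Four auxiliary bosons

For $n=2$ and even $N$, define

$$d_1=|\eta_{12}\eta_{34}|,\qquad d_2=|\eta_{13}\eta_{24}|,\qquad d_3=|\eta_{14}\eta_{23}|.$$

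**Result 3.** *The qubit left by the ground state has*

$$\langle\sigma_k\rangle^2=1-\frac{2d_k}{d_1+d_2+d_3}.\tag{12}$$

*For distinct positions it is never a stabilizer state. Every other pure state occurs, up to a Pauli operation, for suitable positions.*

Consider $c_0c_1=-\sum_{a<b}\eta_{ab}\gamma_a\gamma_b/(s_as_b)$. This product of two annihilation operators is nonzero on the parity sector of their vacuum and zero on the other sector. Complementary bilinears, such as $\gamma_1\gamma_2$ and $\gamma_3\gamma_4$, agree up to a sign that is opposite in the two sectors. Their contributions cancel in the other sector, so they are equal on $E_N$.

It follows that $c_0c_1\propto\mathbf w\cdot\boldsymbol\sigma$ on $E_N$, with $w_k=\eta_{1,k+1}/(s_1s_{k+1})$. Squaring gives

$$w_1^2:w_2^2:w_3^2=(1-u):(-1):u,\qquad u=\frac{\eta_{14}\eta_{23}}{\eta_{13}\eta_{24}}.\tag{13}$$

Thus $\mathbf w\cdot\mathbf w=0$, and $\mathbf w\propto\mathbf e+i\mathbf e'$ for real orthonormal vectors $\mathbf e,\mathbf e'$. The state annihilated by $\mathbf w\cdot\boldsymbol\sigma$ points along the axis perpendicular to both. Therefore $1-\langle\sigma_k\rangle^2=2|w_k|^2/|\mathbf w|^2$, which is Eq. (12).

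Conversely, a non-stabilizer state is annihilated by some $\mathbf w\cdot\boldsymbol\sigma$ with $\mathbf w\cdot\mathbf w=0$ and no vanishing component. Equation (13) then holds for some cross ratio $u\ne0,1,\infty$. It fixes $\mathbf w$ up to a common factor and the reversal of two signs, and such a reversal is a Pauli operation. This completes the proof.

As a check, take the Nayak-Wilczek basis [3],

$$\Psi^{(1,\psi)}\propto\frac{\Psi_{(13)(24)}\pm\sqrt u\,\Psi_{(14)(23)}}{(1\pm\sqrt u)^{1/2}},\tag{14}$$

where

$$\Psi_{(ab)(cd)}=J\,{\rm Pf}\,\frac{(z_i-\eta_a)(z_i-\eta_b)(z_j-\eta_c)(z_j-\eta_d)+(i\leftrightarrow j)}{z_i-z_j}.$$

The difference $\Psi_{(13)(24)}-\Psi_{(14)(23)}$ is annihilated by $D^{N/2}$, so it is proportional to $\varphi_*$. This gives

$$\varphi_*\propto(1-\sqrt u)^{1/2}\,\Psi^{(1)}-(1+\sqrt u)^{1/2}\,\Psi^{(\psi)},$$

which reproduces Eq. (12) for $k=1$.

A square has $d_1:d_2:d_3=1:2:1$ and gives $|a_4\rangle$. An equilateral triangle with its center has $d_1=d_2=d_3$ and gives $|T\rangle$. We next show that these two outcomes do not depend on the choice of zero mode.

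## IV. Magic states from rotation symmetry

In this section the majority cutoff is $N+n-2$, so there are no edge excitations. Let $(R\Psi)(z)=\Psi(\zeta z)$, where multiplication by the root of unity $\zeta$ permutes the quasiholes as $a\to a'$. Appendix C shows that

$$R^{-1}\gamma_a\gamma_bR=\pm\gamma_{a'}\gamma_{b'}.\tag{15}$$

A zero mode of degree $L$ obeys $\Psi(\zeta z;\zeta\eta)=\zeta^L\Psi(z;\eta)$. Because it is symmetric in the $\eta_a$, its value at such a configuration is either zero or an eigenvector of $R$ with eigenvalue $\zeta^L$.

### A. Four quasiholes

**Result 4.** *Let $n=2$ and $N\ge2$, and suppose that the annihilation amplitude is nonzero.*

*(a) If $N$ is even, any zero mode with definite $L$ modulo 4 leaves exactly $|a_4\rangle$ on a square centered at the origin.*

*(b) Any zero mode with definite $L$ modulo 3 leaves exactly $|T\rangle$ on a centered equilateral triangle together with the origin.*

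By Eq. (15), $R$ acts as a rotation of the Bloch sphere. It permutes the three axes in the same way as it permutes the three pairings of the quasiholes. For the triangle this permutation is cyclic. The rotation axis is then a body diagonal, and both eigenvectors are equivalent to $|T\rangle$.

For the square, two axes are exchanged. The rotation is then either a quarter turn about the third axis or a half turn about a face diagonal. For even $N$, the basis states $\varphi_\emptyset$ and $\varphi_{01}$ have degrees differing by 2, so $R^2$ is a scalar. The rotation is therefore the half turn, and both eigenvectors are equivalent to $|a_4\rangle$.

This also gives a deterministic procedure for pinned quasiholes. Along the family $P=z^4-t$, the two basis states have different eigenvalues of $R$, so physical Berry transport cannot mix them. At $t=0$,

$$\varphi_\emptyset=\Big(\prod_i z_i^2\Big)\,J\,{\rm Pf}\frac1{z_i-z_j}.$$

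*Splitting this doubly quantized Abelian vortex into a square produces $|a_4\rangle$.* The interactions between the quasiholes while they overlap can contribute only an overall phase within this family, provided they respect the symmetry.

### B. Eight quasiholes

The states of Result 2 are fermionic Gaussian states, and braiding and fusion on such states remain classically simulable [5]. The second ancilla therefore needs a different zero mode. We place eight quasiholes on the sphere at the zeros of

$$P=z^8+2\kappa z^4+1,\qquad\kappa\in\mathbb C,\quad\kappa\ne\pm1.\tag{16}$$

They form two squares, which are exchanged by the half turn $z\to1/z$. The cube ($\kappa=7$) and the regular octagon ($\kappa=0$) are examples.

**Result 5.** *Let $n=4$ and let $N\ge4$ be even. Take any zero mode that has $L_z\equiv2\pmod4$ and is an eigenstate of the half turn. At every configuration (16), it either vanishes or leaves exactly $|a_8\rangle$. Two such zero modes that never vanish there are*

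$$\varphi_{01}\pm\varphi_{23},\qquad Q=N/2-1.\tag{17}$$

The states (17) are the d-wave combinations of the $L_z=\pm2$ members of a spin-2 multiplet. Appendix C gives the proof. It shows that $R$ acts on the relevant sector as $h\otimes h$, where $h$ is a Hadamard-type Clifford gate, and that the half turn swaps the two qubits. The stated quantum numbers then select a Bell state.

Results 4 and 5, together with Bravyi's theorem, show that the zero modes of the single interaction (8) provide a universal set of ancillas. Neither ancilla has a finite-size error in the conformal block basis.

On the disk, the half turn is not a physical symmetry. There, a projective measurement of $R$ on two concentric squares can take its place, as shown at the end of Appendix C.

### C. Odd particle number

For four quasiholes and odd $N$, symmetry also determines the physical inner product. On the sphere at $Q=(N-1)/2$, Result 1 gives a single spin-1/2 multiplet,

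$$\varphi_\chi=\chi_0\varphi_{(0)}+\chi_1\varphi_{(1)},\qquad\chi(z)=\chi_0+\chi_1z.$$

Consider the configurations

$$P=\alpha(z^4+1)+\beta z^2,\tag{18}$$

with quasiholes at $\pm\eta$ and $\pm1/\eta$. They include the square and the regular tetrahedron.

**Result 6.** *For every odd $N\ge3$:*

*(a) The map $\iota_P:\chi\mapsto\varphi_\chi(z;P)$ is a multiple of an isometry in the physical inner product.*

*(b) Berry transport within the family (18) changes $\chi$ only by a phase.*

*(c) For distinct positions, the three pair-fusion operators are, up to signs, the three Cartesian Pauli operators of the spin.*

The half turns $z\to-z$ and $z\to1/z$ lift to two anticommuting elements of $SU(2)$. They act irreducibly on $\chi$ and leave every quartic (18) invariant. By covariance, $\iota_P^\dagger\iota_{\tilde P}$ commutes with both of them for any $P,\tilde P$ in the family. Schur's lemma makes it a scalar, which proves (a) and (b).

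An eigenvector of $\gamma_1\gamma_b$ obeys $\gamma_1\varphi_\chi=\pm i\gamma_b\varphi_\chi$. Removing all pairs with $D$ gives $\chi(\eta_1)/s_1=\pm i\chi(\eta_b)/s_b$, and each sign determines $\chi$ up to scale. The two eigenvectors are thus the solutions of

$$\frac{\chi(\eta_b)^2}{\chi(\eta_1)^2}=-\frac{P'(\eta_b)}{P'(\eta_1)}.$$

For $\eta_1=\eta$ and $\eta_b=-\eta,\ 1/\eta,\ -1/\eta$, the right side is $1,\ \eta^{-2},\ -\eta^{-2}$. The solutions are $\{1,z\}$, $\{z\pm1\}$ and $\{z\pm i\}$, respectively. These are the spin states along the three Cartesian axes, which proves (c).

Any state of the qubit can therefore be prepared by orienting the spin of the droplet before the annihilation. Bringing the quasiholes together in pairs along a chosen axis maps the fusion channel onto the angular momentum about that axis. Both steps are exact with as few as three majority bosons.

## V. Many ancillas in one droplet

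The ground state can supply any number of single-qubit magic states at once. Take $n=2m$ and even $N\ge n$. Arrange the auxiliary bosons in $m$ clusters of four, $\eta_{c,k}=W_c+\epsilon\,\xi_{c,k}$, with fixed distinct centers $W_c$ and fixed shapes $\xi_{c,k}$.

By Result 2, $\sum_af(\eta_a)\gamma_a/s_a$ annihilates the state for every polynomial $f$ of degree less than $n$. Choose

$$f(x)=(x-W_c)^j\prod_{c'\ne c}(x-W_{c'})^2,\qquad j=0,1.$$

On cluster $c$, the coefficients are $\epsilon^{j-3/2}[\xi_{c,k}^j/s_k^{(c)}+O(\epsilon)]$, where $s_k^{(c)}$ is Eq. (6) for the four points $\xi_{c,k}$ alone. On every other cluster they are $O(\epsilon^{1/2})$.

After rescaling, these $2m$ operators differ by $O(\epsilon)$ from the annihilators of isolated clusters. The vacuum depends smoothly on its annihilators. The state therefore tends to the product of the states in Result 3, with infidelity $O(\epsilon^2)$ and a constant independent of $N$. Square clusters give $|a_4\rangle^{\otimes m}$.

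## VI. Prospects in ultra-cold atom systems

Mobile auxiliary bosons are detected at random positions. For four of them in the ground state, Result 3 shows that the outcome is a pure non-stabilizer state with probability one. The recorded positions say which state it is.

The positions can also be concentrated at chosen distinct points $\xi_a$. On the sphere, take a zero mode that does not vanish there and multiply it by

$$g(\eta)=\sum_{\tau\in S_{2n}}\prod_a(1+\bar\xi_{\tau(a)}\eta_a)^{B}.$$

This raises $Q$ by the integer $B$ and does not change the topological state at any given $\eta$. Including the spherical weight, each term has modulus proportional to $\prod_a\cos^B(\theta_a/2)$, where $\theta_a$ is the angle between $\eta_a$ and $\xi_{\tau(a)}$. Laplace's method gives a mean squared angular displacement $O(1/B)$ at fixed $N$. The mean infidelity is then also $O(1/B)$, without postselection.

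For the ground state on a square, the sensitivity is explicit. At real $0<u<1$, Eq. (12) gives the Bloch vector $(\sqrt u,0,\sqrt{1-u})$ up to signs. Near $u=1/2$ the infidelity is therefore $|\delta u|^2/4$. This also holds for complex $\delta u$, because the state is holomorphic in $u$.

Moving one corner by $\delta$ changes $u$ by $|\delta u|=|\delta|/4r$, where $r$ is the circumradius. Four independent zero-mean displacements of rms size $\delta$ thus give, to leading order,

$$1-\text{fidelity}=\frac{\delta^2}{16r^2}.\tag{19}$$

For $\delta=r/3$ this is about $0.007$, compared with the distillation threshold $0.14$.

Several questions remain open. We have assumed the three-body interaction, and have no result for the two-body contact interaction. We have not bounded the time needed to reach a given zero mode, or modeled the transfer of separately prepared ancillas into a register. Finally, exactness at small $N$ comes from symmetry. Protection against asymmetric perturbations still requires well separated quasiholes.

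## VII. Conclusions

The interaction that binds Moore-Read quasiholes to auxiliary bosons can prepare every state of the topological qubit. The state left by its ground state is given in closed form for any even number of auxiliary bosons. Symmetric arrangements of four and eight auxiliary bosons give exactly the two ancillas that make Ising anyons universal. Since $J$ is invariant under rotations up to a phase, multiplying by $J$ carries Results 2–6 over to the corresponding fermionic wave functions at $\nu=1/2$.

## Appendix A: Completeness and counting of the zero modes

We extend the clustering argument of Refs. [18,19] to include the auxiliary coordinates. Let $P(x)=\prod_{a=1}^K(x-\eta_a)$ and let $\Psi$ be a zero mode.

The polynomial $\Psi(x,x,z_3,\dots)$ vanishes at $x=\eta_a$. It also has a double zero at $x=z_i$. Indeed, on $z_1=z_2=z_i$ the three first derivatives are equal by symmetry, and their sum is zero because $\Psi$ vanishes there identically. The polynomial is therefore divisible by $P(x)\prod_i(x-z_i)^2$. This factor is not identically zero on any coincidence set of the remaining variables, so the quotient obeys the same vanishing conditions.

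Repeat this for $p$ pairs placed at $x_1,\dots,x_p$, and call the remaining coordinates $y_1,\dots,y_F$:

$$\Psi=\prod_jP(x_j)\prod_{i<j}(x_i-x_j)^4\prod_{j,k}(x_j-y_k)^2\ \Psi_p(x;y;\eta).\tag{A1}$$

The polynomial $\Psi_p$ is symmetric in each set of variables. Subtracting the degrees of the prefactor bounds its degree by $2n-K$ in each $x_j$, by $F+n-2$ in each $y_k$, and by $Q-p$ in each $\eta_a$.

Let $\mathcal Z_p$ be the space of zero modes with $\Psi_{p+1}=0$, or of all zero modes if $2p+2>N$. On $\mathcal Z_p$, the map $\Psi\mapsto\Psi_p$ has kernel $\mathcal Z_{p-1}$. Each image vanishes when two $y$'s coincide, so it is $J(y)$ times an antisymmetric polynomial of degree at most $n-1$ in each $y_k$. The image therefore lies in the span of

$$f(x)\,J(y)\det\big(y_k^{\lambda_l}\big)\,g(\eta),\tag{A2}$$

with $f$ and $g$ symmetric and subject to the degree bounds above.

All of this span is attained. For any polynomial $P_0$ of degree at most $2n-K$, Eq. (2) shows that $g(\eta)\varphi_\lambda(z;PP_0)$ lies in $\mathcal Z_p$ and maps to (A2) with $f=\prod_jP_0(x_j)$. These products span the allowed $f$, because tensor powers span the symmetric tensors.

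The prefactor in (A1), together with $J(y)$, has degree $\binom N2+(K-1)p$. The determinants have generating function $q^{\binom F2}{n\brack F}_q$, and $f$ and $g$ give the other two Gaussian binomials. Summing over $p$ yields Eq. (9).

For $K=2n$, $f$ is constant, which gives the second statement of Result 1. The same argument with fixed distinct $\eta_a$ shows that $D$ is well defined and that the $\varphi_\lambda$ form a basis of $E_M$.

## Appendix B: Majorana algebra of the quasihole states

The polynomial $\Psi(\eta_a,z_2,\dots)$ vanishes at each $z_i=\eta_a$, so $G_a\Psi$ is a polynomial of the required degree. Evaluating $\Psi(\eta_a,x,x,z_4,\dots)$ with the two rules (4), in both orders, gives

$$(G_a\Psi)(x,x,z_4,\dots)=P(x)\prod_{i\ge4}(x-z_i)^2\,(G_aD\Psi)(z_4,\dots).$$

This proves both $G_a\Psi\in E_{M-1}$ and $DG_a=G_aD$.

For $a\ne b$,

$$\Psi(\eta_a,\eta_b,z_3,\dots)=\eta_{ab}\prod_{i\ge3}(\eta_a-z_i)(\eta_b-z_i)\,G_bG_a\Psi.$$

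The left side is symmetric in $a$ and $b$, so $G_a$ and $G_b$ anticommute. For $a=b$, the two rules (4) give two expressions for one derivative:

$$\partial_{z_2}\Psi(\eta_a,\eta_a,z_3,\dots)=-\prod_{i\ge3}(\eta_a-z_i)^2\,G_a^2\Psi=\tfrac12P'(\eta_a)\prod_{i\ge3}(\eta_a-z_i)^2\,D\Psi.$$

This completes the proof of Eq. (5).

To compare with Eq. (14), let $\Psi^\pm$ be its numerators and let $\Omega$ be the functional that removes all pairs. Reducing to two particles gives, up to a common constant,

$$\Omega\Psi^\pm=2(1\pm\sqrt u),\qquad\Omega G_2G_1\Psi^\pm=-\eta_{12}\eta_{13}\eta_{24}(u\pm\sqrt u).$$

The two ratios have opposite signs, and each squares to $-s_1^2s_2^2$. Hence $\Omega\gamma_2\gamma_1\Psi/\Omega\Psi$ takes the values $i$ and $-i$ on the two states. The functional $\Omega$ cannot vanish on an eigenvector of $\gamma_2\gamma_1$, since this ratio would then be constant. The ratio therefore equals $\pm i$ only on eigenvectors, so $\Psi^\pm$ are the two eigenvectors.

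## Appendix C: Rotations and the eight-quasihole state

**Action on the Majorana operators.** For a polynomial $P$ with $z^{2n}P(1/z)=P(z)$, define the half turn by $(U\Psi)(z)=\prod_iz_i^{M+n-2}\,\Psi(1/z)$. Write $\eta_{a'}$ for the image of $\eta_a$ under the rotation considered. Substitution in Eq. (4) gives, on $E_M$,

$$\begin{aligned}G_aR&=\zeta^{M-1}RG_{a'},&DR&=\zeta^{2(M+n-2)}RD,\\G_aU&=(-1)^{M-1}\eta_a^{n-1}UG_{a'},&DU&=UD.\end{aligned}\tag{C1}$$

Conjugation by $R$ or $U$ thus takes $\gamma_a\gamma_b$ to a multiple of $\gamma_{a'}\gamma_{b'}$. Both square to $-1$ for $a\ne b$, so the multiple is $\pm1$. This proves Eq. (15) and its analog for $U$.

**One square.** Set $\zeta=i$ and label one square by $\eta_{k+1}=i\eta_k$. Since $P'(i\eta)=i^{2n-1}P'(\eta)$, we may take $s_{k+1}=e^{i\pi(2n-1)/4}s_k$. This choice changes sign after one circuit. Equation (C1) then says that $R$ acts on bilinears by

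$$\gamma_1\to\gamma_2\to\gamma_3\to\gamma_4\to-\gamma_1.$$

It preserves $\Gamma=\gamma_1\gamma_2\gamma_3\gamma_4$, sends $\gamma_1\gamma_3$ to $\gamma_2\gamma_4=\Gamma\gamma_1\gamma_3$, and exchanges the other two Bloch axes. There are two cases:

- For $\Gamma=-1$, called type H, it is a half turn $h$ about a face diagonal. We normalize its eigenvalues to $\pm1$.
- For $\Gamma=+1$, called type S, it is a quarter turn, with eigenvalue ratio $\pm i$.

**Spectrum from the polynomials.** Now take $n=4$, even $N$ and the configuration (16). On the sphere, $L_z=\pm[L-N(N+2)/2-4Q]$. By Eq. (3), the eigenvalue of $R$ on $\varphi_\lambda$ corresponds to

$$\pm L_z\equiv\sum_k\lambda_k-7F/2\pmod4.$$

The eight basis states divide as follows.

| Value modulo 4 | Basis states |
|---|---|
| 0 | $\varphi_\emptyset,\ \varphi_{03},\ \varphi_{12},\ \varphi_{0123}$ |
| 1 | $\varphi_{13}$ |
| 2 | $\varphi_{01},\ \varphi_{23}$ |
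| 3 | $\varphi_{02}$ |

The half turn sends $\lambda_k$ to $3-\lambda_k$ and so exchanges $\varphi_{01}$ and $\varphi_{23}$. A nonzero state satisfying the hypotheses of Result 5 is therefore proportional to $\varphi_{01}\pm\varphi_{23}$.

**Spectrum from the qubits.** Define the operators of the second square as the $U$-conjugates of those of the first. Since $U^2=1$ and $URU\propto R^{-1}$, the second square has the same two types. Total parity is fixed, so $E_N$ is either $HS\oplus SH$ or $HH\oplus SS$. Each summand is a two-qubit space on which $R$ is a product operator.

On $HS$ and on $SH$, $R$ has four distinct eigenvalues. Their sum cannot contain the fourfold eigenvalue in the table. Thus $E_N=HH\oplus SS$, and the spectra on the two summands are

$$\mu\,(1,1,-1,-1)\qquad\text{and}\qquad\mu'(1,1,i,-i)$$

for some constants $\mu,\mu'$. A fourfold eigenvalue requires $\mu'=\pm\mu$. The twofold eigenspace then lies entirely in $HH$, where it is one of the two eigenspaces of $h\otimes h$.

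**Identification of the states.** On $HH$, the operator $U$ exchanges the operators of the two qubits, so it is proportional to their swap. Let $|\pm\rangle$ be the eigenvectors of $h$. The swap is a scalar on the span of $|{++}\rangle$ and $|{--}\rangle$, whereas $U$ is not a scalar on the span of $\varphi_{01}$ and $\varphi_{23}$. The two states (17) must therefore be, in some order,

$$\frac{|{+-}\rangle-|{-+}\rangle}{\sqrt2},\qquad\frac{|{+-}\rangle+|{-+}\rangle}{\sqrt2}.$$

The first is the singlet, and the second is $h\otimes1$ applied to the singlet. Because $h$ is a Clifford gate, braids within each square take both to the Bell state of Eq. (7). If the sign convention of Sec. II assigns odd parity to both squares, one double exchange between them makes both even and preserves the Bell form. This proves Result 5.

**The disk.** Use the eigenstates of $\gamma_1\gamma_3$ and its partner as the qubit bases in $HH$, with phases chosen so that $h|0\rangle=e^{i\pi/4}|1\rangle$. In the state $|00\rangle$, all four diagonal pairs have definite fusion channels. Measuring $R\propto h\otimes h$ projects it onto $|00\rangle\pm i|11\rangle$. Either outcome is $|a_8\rangle$ up to a braid.
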